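\documentclass{amsart}

\usepackage{amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ideal}[1]{\mathfrak{#1}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\length}{length}

\title[Traces and local fundamental groups]
	{Traces and nilpotent quotients of local fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14B05; Secondary: 14F35, 13B05, 20C11}
\keywords{Local fundamental groups; trace ideals; group rings}

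\begin{document}

\begin{abstract}
	Suzuki proved the pro-nilpotent case of Grothendieck's conjecture
	on finite generation of fundamental groups of punctured spectra
	of complete local rings.
	We give a short proof of this theorem in all characteristics.
	The main point is to bound the rank of an elementary abelian $p$-covering
	of a normal surface singularity in terms of the image of its trace map.
	In mixed characteristic, the bound comes from a determinant over the group ring.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

One of the problems that Grothendieck left open in SGA 2 is the following:

\begin{Conj}[{\cite[Expos\'e XIII, Conjecture 3.1]{Gro05}, first part}] \label{conj}
	Let $(A, \ideal{m})$ be a complete noetherian local ring
	whose residue field $F$ is algebraically closed.
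	If every irreducible component of $\Spec A$ has dimension at least two
	and $X = \Spec A \setminus \{\ideal{m}\}$ is connected,
	then the profinite group $\pi_{1}(X)$ has a finite set of topological generators.
\end{Conj}

In dimension two, the prime-to-$p$ quotient of $\pi_{1}(X)$,
where $p$ is the characteristic of $F$,
was treated by Grothendieck-Murre \cite{GM71}.
If $A$ contains $\F_{p}$, the finiteness of $H^{1}(X, \Z / p \Z)$ follows from
the results of Hartshorne-Speiser \cite{HS77} on Frobenius actions on local cohomology.
Suzuki established this finiteness in mixed characteristic as well, and so obtained:

\begin{Thm}[{\cite[Theorem 1.2]{Suz22}}] \label{thm:main}
	For $A$ as in Conjecture \ref{conj},
	the largest pro-nilpotent quotient of $\pi_{1}(X)$
	has a finite set of topological generators.
\end{Thm}

Suzuki's proof is the only one in mixed characteristic that we are aware of.
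It filters the $p$-adic nearby cycles on a resolution of singularities,
controls the graded pieces by intersection theory,
represents the resulting cohomology groups by unipotent group schemes
and computes a map between their Lie algebras.
In this paper, we prove Theorem \ref{thm:main} without any of these steps.

Standard arguments reduce the theorem to the following:
if $A$ is normal of dimension two and $p > 0$,
then $(\Z / p \Z)^{r}$ is a quotient of $\pi_{1}(X)$ for only finitely many $r$.
Such a quotient $G$ acts on a normal local ring $B$ with $B^{G} = A$,
and we work directly with the $G$-module $B$.
We first show that, as $B$ runs through a tower,
the ideal $\Tr(B) \subset A$ contains a fixed power of $\ideal{m}$.
We then bound $r$ in terms of this power.
In equal characteristic, it is enough to look at $H^{1}(G, B)$.
In mixed characteristic, we divide $B$ by a free $A[G]$-module of rank one.
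The quotient is a lattice over the Witt vectors of $F$
whose dual needs only a bounded number of generators over the group ring.
A determinant of that size then shows that
$|G|$ divides a bounded power of $p$.

Several of the ingredients have precedents.
Carvajal-Rojas-Schwede-Tucker \cite[Section 2]{CRST18} use surjectivity of the trace
to exclude coverings of degree divisible by $p$ of strongly $F$-regular singularities.
Our bounds on $r$ replace this argument when the trace is not surjective.
Intersections of trace ideals are studied by Datta-Tucker \cite{DT21},
and the uniform bound on $\Tr(B)$ should not be regarded as new:
Ma-Schwede-Tucker-Waldron-Witaszek \cite[Theorem D]{MSTWW19} prove
a result of this kind for test ideals in every dimension,
using perfectoid algebras and restriction to divisors.
We give a direct proof in dimension two, also by restriction to divisors.
The free submodule of $B$ is found by the trace criterion for normal bases
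of $p$-extensions (see \cite{CO81}).
The determinant argument is modeled on those in
the principal ideal theorem \cite[Chapter XIII]{AT09}
and in the Wiles-Lenstra criterion \cite{Len95}.

Section \ref{sec:prelim} carries out the standard reductions.
It is the only place where we go beyond textbook material,
by quoting Grothendieck's connectedness theorem
and, for the prime-to-$p$ part only, Lipman's resolution of surfaces.
Section \ref{sec:trace} is about traces.
The bounds on $r$ are proved in Sections \ref{sec:equal} and \ref{sec:mixed}.
No result of \cite{GM71}, \cite{HS77} or \cite{Suz22} is used.

\begin{Notation}
	Throughout, $(A, \ideal{m})$ is a complete noetherian local ring,
	its residue field $F$ is algebraically closed,
	and all irreducible components of $\Spec A$ have dimension at least two.
	The punctured spectrum of a local ring $R$ is denoted by $X_{R}$, and $X = X_{A}$.
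	For a scheme $Z$ and a prime number $\ell$,
	let $h_{\ell}(Z)$ be the dimension over $\F_{\ell}$
	of the \'etale cohomology group $H^{1}(Z, \Z / \ell \Z)$.

	Suppose that $A$ is normal.
	By a \emph{covering} of $A$ with group $G$,
	we mean the integral closure $B$ of $A$ in the function field of
	a connected finite \'etale Galois cover of $X$ with group $G$.
	It is a normal domain finite over $A$,
	hence a complete local ring with residue field $F$,
	and the given cover is $X_{B} \to X$.
	We have $B^{G} = A$, and the residue map $B \to F$ is $G$-invariant.
	The trace $\Tr \colon B \to A$ sends $x$ to $\sum_{g \in G} g(x)$.
\end{Notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:prelim}

We will prove, whether or not $X$ is connected, that
	\begin{equation} \label{eq:goal}
		\sup_{\ell} h_{\ell}(X) < \infty.
	\end{equation}
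This implies Theorem \ref{thm:main}.
Indeed, the largest pro-nilpotent quotient of $\pi_{1}(X)$ is $\prod_{\ell} P_{\ell}$,
where $P_{\ell}$ is the largest pro-$\ell$ quotient,
and $P_{\ell}$ is topologically generated by $h_{\ell}(X)$ elements
(\cite[Chapter I, Section 4.2]{Ser97}).
Let $h$ be the supremum \eqref{eq:goal}
and choose generators $x_{\ell, 1}, \dots, x_{\ell, h}$ of each $P_{\ell}$.
The $h$ elements $(x_{\ell, j})_{\ell}$ generate a closed subgroup of the product
that surjects onto every factor.
As the factors have coprime orders, this subgroup is the whole product.

The first reduction is Grothendieck's (\cite[Expos\'e XIII, Section 3]{Gro05}).

\begin{Prop} \label{prop:reduction}
	If \eqref{eq:goal} holds whenever $A$ is normal of dimension two,
	then it holds for every $A$.
\end{Prop}

\begin{proof}
	We use induction on $\dim A$.
	Let $A_{1}, \dots, A_{k}$ be the normalizations of
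	the quotients of $A$ by its minimal primes.
	They are finite over $A$,
	and they are complete local domains with residue field $F$
	and $2 \le \dim A_{i} \le \dim A$.
	By Lemma \ref{lem:descent} below applied to $\bigsqcup_{i} X_{A_{i}} \to X$,
	we may assume that $A$ is normal.
	By hypothesis, we may then assume that $\dim A \ge 3$.

	Take a non-zero $f \in \ideal{m}$.
	All components of $\Spec A / f A$ have dimension $\dim A - 1$,
	so the induction hypothesis applies to $A / f A$.
	A non-zero class in $H^{1}(X, \Z / \ell \Z)$ is represented by a connected torsor,
	that is, by $X_{B}$ for a covering $B$.
	Its restriction to $X_{A / f A}$ is $X_{B / f B}$.
	Grothendieck's connectedness theorem
	(\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{Gro05}) says that
	$X_{B / f B}$ is connected for any complete noetherian local domain $B$
	of dimension at least three and any non-unit $f$.
	Hence the restricted class is non-zero,
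	and $h_{\ell}(X) \le h_{\ell}(X_{A / f A})$ for all $\ell$.
\end{proof}

\begin{Lem} \label{lem:descent}
	Let $\nu \colon Z' \to Z$ be a finite surjective morphism of noetherian schemes.
	Then $h_{\ell}(Z) \le h_{\ell}(Z') + |\pi_{0}(Z' \times_{Z} Z')|$ for all $\ell$.
\end{Lem}

\begin{proof}
	Set $\Lambda = \Z / \ell \Z$
	and let $\nu' \colon Z' \times_{Z} Z' \to Z$ be the structure morphism.
	The difference of the two pullbacks gives a sequence
	$0 \to \Lambda \to \nu_{\ast} \Lambda \to \nu'_{\ast} \Lambda$.
	It is exact, since each stalk has the form
	$0 \to \Lambda \to \Lambda^{S} \to \Lambda^{S \times S}$
	with $S$ a non-empty finite set.
	So the kernel of
	$H^{1}(Z, \Lambda) \to H^{1}(Z, \nu_{\ast} \Lambda) = H^{1}(Z', \Lambda)$
	is a quotient of $H^{0}(Z, \nu_{\ast} \Lambda / \Lambda)$,
	which embeds into $H^{0}(Z' \times_{Z} Z', \Lambda)$.
\end{proof}

For the primes invertible in $F$, we use the classical comparison of $\Pic(X)$
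with the Picard group of a resolution (see \cite{Lip69}).

\begin{Prop} \label{prop:tame}
	Let $A$ be normal of dimension two.
	Then $h_{\ell}(X)$ is bounded as $\ell$ runs through the primes invertible in $F$.
\end{Prop}

\begin{proof}
	By \cite{Lip78}, there is a proper birational morphism
	$\mathfrak{X} \to \Spec A$ with $\mathfrak{X}$ regular and integral.
	It is an isomorphism over the Dedekind scheme $X$,
	and its closed fiber $Y$ is a proper $F$-scheme of dimension at most one.
	The proper base change theorem (\cite[Chapter VI, Corollary 2.7]{Mil80})
	gives $h_{\ell}(\mathfrak{X}) = h_{\ell}(Y)$.
	For a smooth proper curve over $F$, the number $h_{\ell}$ is twice the genus.
	Hence $h_{\ell}(Y)$ is bounded,
	by Lemma \ref{lem:descent} applied to the normalization of $Y_{\mathrm{red}}$.

	Both $X$ and $\mathfrak{X}$ have group of global units $A^{\times}$.
	This group is $\ell$-divisible and contains a primitive $\ell$-th root of unity.
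	So the Kummer sequence gives $h_{\ell}(X) = \dim \Pic(X)[\ell]$
	and $h_{\ell}(\mathfrak{X}) = \dim \Pic(\mathfrak{X})[\ell]$.
	As $\mathfrak{X}$ is regular, $\Pic(\mathfrak{X}) \to \Pic(X)$ is surjective,
	and its kernel $K$ is generated by the finitely many curves in $Y$.
	The exact sequence
		\[
			\Pic(\mathfrak{X})[\ell] \to \Pic(X)[\ell] \to K / \ell K
		\]
	now bounds $h_{\ell}(X)$.
\end{proof}

This settles the case where $F$ has characteristic zero.
From now on, $A$ is normal of dimension two and $F$ has characteristic $p > 0$.
What remains to be shown is that $H^{1}(X, \Z / p \Z)$ is finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Traces of coverings}
\label{sec:trace}

The ring $A$ and its coverings are normal of dimension two, hence Cohen-Macaulay.
In particular, a system of parameters of $A$ is a regular sequence on each of them.

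\begin{Prop} \label{prop:trace}
	Let $B_{1} \subset B_{2} \subset \cdots$ be coverings of $A$.
	Then there is an integer $n \ge 1$ such that
	$\ideal{m}^{n} \subset \Tr(\ideal{m} B_{i})$ for all $i$.
\end{Prop}

\begin{proof}
	By transitivity of the trace, the ideals $\Tr(B_{i})$ of $A$ decrease.
	Let $\ideal{t}$ be their intersection.
	Since $A$ is complete, Chevalley's lemma (\cite[Lemma 7]{Che43}) says that
	for every $k$, we have $\Tr(B_{i}) \subset \ideal{t} + \ideal{m}^{k}$ for some $i$.

	Suppose that $\ideal{t}$ is contained in a prime $\ideal{p}$ of height one.
	Then the element $a \notin \ideal{p}$ given by Lemma \ref{lem:curve} below
	lies in $\bigcap_{k} (\ideal{p} + \ideal{m}^{k}) = \ideal{p}$,
	a contradiction.
	Hence $\ideal{t}$ contains $\ideal{m}^{n - 1}$ for some $n \ge 1$,
	and $\ideal{m}^{n} \subset \ideal{m} \Tr(B_{i}) = \Tr(\ideal{m} B_{i})$.
\end{proof}

\begin{Lem} \label{lem:curve}
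	For every prime $\ideal{p} \subset A$ of height one,
	there is an element $a \in A \setminus \ideal{p}$ such that
	$a \in \Tr(B) + \ideal{p}$ for all coverings $B$.
\end{Lem}

\begin{proof}
	By Cohen's structure theorem, $A$ is finite over a regular local subring $R$.
	Being Cohen-Macaulay, $A$ and all coverings $B$ are free over $R$.
	So the canonical module $\omega = \Hom_{R}(A, R)$ satisfies, by adjunction,
		\begin{equation} \label{eq:ext}
			\Ext^{1}_{A}(B, \omega) \cong \Ext^{1}_{R}(B, R) = 0.
		\end{equation}
	The $A$-module $\omega$ is finite and torsion-free of rank one,
	and $A_{\ideal{p}}$ is a discrete valuation ring.
	Clearing denominators in an isomorphism $\omega_{\ideal{p}} \cong A_{\ideal{p}}$,
	we identify $\omega$ with an ideal of $A$ not contained in $\ideal{p}$.
	Let $f \in \ideal{p}$ generate $\ideal{p} A_{\ideal{p}}$.
	The ideals $f \omega \subset \ideal{p}$ become equal in $A_{\ideal{p}}$,
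	so there is $w \in \omega \setminus \ideal{p}$ with $w \ideal{p} \subset f \omega$.
	The normalization $V$ of $A / \ideal{p}$ is
	a discrete valuation ring finite over $A / \ideal{p}$,
	so there is $v \in A \setminus \ideal{p}$ with $v V \subset A / \ideal{p}$.
	We show that $a = v w$ has the required property.

	Given $B$, choose a prime $\ideal{P} \subset B$ over $\ideal{p}$
	and let $V'$ be the normalization of $B / \ideal{P}$.
	The $V$-module $V' / V$ is finite, and it is torsion-free since $V$ is normal.
	Hence there is a $V$-linear retraction $V' \to V$.
	The composite
		\[
			B \longrightarrow V' \longrightarrow V
			\stackrel{v}{\longrightarrow} A / \ideal{p}
			\stackrel{w}{\longrightarrow} \omega / f \omega
		\]
	is $A$-linear and sends $1$ to the class of $a$.
	By \eqref{eq:ext}, it lifts to an $A$-linear map $\psi \colon B \to \omega \subset A$,
	and we have $\psi(1) \equiv a \bmod \ideal{p}$.
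	Write $\psi(y) = \Tr(x y)$ with $x$ in the fraction field of $B$.
	Since $X_{B} \to X$ is \'etale, the trace pairing is perfect over $X$,
	and so $x \in \Gamma(X_{B}, \mathcal{O}) = B$.
	Thus $\psi(1) = \Tr(x) \in \Tr(B)$.
\end{proof}

Traces control the invariants of $B$ modulo a parameter:

\begin{Prop} \label{prop:invariants}
	Let $B$ be a covering with group $G$,
	and let $s, t$ be a system of parameters of $A$ with $t \in \Tr(B)$.
	Set $\bar{A} = A / s A$ and $\bar{B} = B / s B$.
	Then $\bar{A} \subset \bar{B}^{G}$ and
		\[
			\length_{A}(\bar{B}^{G} / \bar{A}) \le \length_{A}(A / (s, t)).
		\]
\end{Prop}

\begin{proof}
	The inclusion holds because $s B \cap A = (s B)^{G} = s A$.
	Write $t = \Tr(b)$.
	For $x \in \bar{B}^{G}$, we have $t x = \sum_{g} g(b x) \in \bar{A}$.
	As $t$ is a non-zero-divisor on $\bar{B}$,
	multiplication by $t$ embeds $\bar{B}^{G} / \bar{A}$ into $\bar{A} / t \bar{A}$.
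\end{proof}

If $H^{1}(X, \Z / p \Z)$ were infinite,
there would be coverings $B_{1} \subset B_{2} \subset \cdots$
such that $B_{r}$ has group $(\Z / p \Z)^{r}$.
In view of Proposition \ref{prop:trace}, it is therefore enough to consider
an integer $n \ge 1$ and a covering $B$ with group $G$ such that
	\begin{equation} \label{eq:setting}
		G \cong (\Z / p \Z)^{r}
		\quad \text{and} \quad
		\ideal{m}^{n} \subset \Tr(\ideal{m} B),
	\end{equation}
and to bound $r$ in terms of $A$ and $n$ alone.
We fix such $n$ and $B$ in the remaining two sections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Equal characteristic case}
\label{sec:equal}

Suppose that $p = 0$ in $A$.
Choose a system of parameters $s, t \in \ideal{m}^{n}$, independently of $B$.

\begin{Prop} \label{prop:equal}
	We have $r \le \length_{A}(A / (s, t))$.
\end{Prop}

\begin{proof}
	Choose a coefficient field $F \subset A$.
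	The residue map makes $F$ a direct summand of the $F[G]$-module $B$.
	Hence $r = \dim_{F} H^{1}(G, F) \le \dim_{F} H^{1}(G, B)$.

	For a cocycle $z \colon G \to B$ and $b \in B$,
	the element $y = \sum_{h \in G} z(h) h(b)$ satisfies $y - g(y) = \Tr(b) z(g)$.
	So $H^{1}(G, B)$ is killed by $\Tr(B)$, and in particular by $s$.
	The cohomology sequence of $0 \to B \stackrel{s}{\to} B \to B / s B \to 0$
	then identifies $H^{1}(G, B)$ with $(B / s B)^{G} / (A / s A)$.
	Now apply Proposition \ref{prop:invariants}.
\end{proof}

Theorem \ref{thm:main} follows in equal characteristic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Mixed characteristic case}
\label{sec:mixed}

Suppose that $p \ne 0$ in $A$.
By Cohen's structure theorem, $A$ is an algebra over
the ring $W$ of Witt vectors of $F$, compatibly with the residue maps.
A bar denotes reduction modulo $p$.
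For an $\bar{A}$-module, the length equals the dimension over $F = \bar{W}$.
Choose $t \in \ideal{m}^{n}$, independently of $B$,
such that $p, t$ is a system of parameters, and set
	\[
		d = \length_{A}(A / (p, t)).
	\]

Let $\varepsilon \colon W[G] \to W$ be the augmentation, $I$ its kernel
and $N = \sum_{g \in G} g$.
Since $G$ is an abelian $p$-group,
$W[G]$ is a commutative local ring with maximal ideal $(p, I)$.
We will use twice that a non-zero $\F_{p}[G]$-module has a non-zero invariant
(count the orbits in a non-zero cyclic submodule, which is finite).

By \eqref{eq:setting}, there are $b, c \in \ideal{m} B$ with
$\Tr(b) = t$ and $\Tr(c) = p^{n}$.
Define
	\[
		M = B / A[G] b.
	\]
The images in $M$ of $1, c \in B$ are again denoted by $1, c$.
Thus $1 \in M^{G}$ and $N c = p^{n} \cdot 1$.

\begin{Prop} \label{prop:lattice}
	The $W$-modules $M$ and $L = M / (W \cdot 1)$ are finite and free.
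	Moreover, $1 \notin p M$ and $\dim_{F} \bar{L}^{G} < 2 d$.
\end{Prop}

\begin{proof}
	Consider the map $\bar{A}[G] \to \bar{B}$ given by $x \mapsto x b$.
	The invariants of its source are the elements $a N$ with $a \in \bar{A}$,
	and $a N$ maps to $a t$, which is non-zero if $a \ne 0$.
	So the kernel has no non-zero invariant and therefore vanishes.
	Since $B$ has no $p$-torsion, it follows that $M$ has no $p$-torsion,
	and we have an exact sequence
		\[
			0 \to \bar{A}[G] \to \bar{B} \to \bar{M} \to 0.
		\]
	As $H^{1}(G, \bar{A}[G]) = 0$, we get $\bar{M}^{G} \cong \bar{B}^{G} / t \bar{A}$.
	Hence, by Proposition \ref{prop:invariants},
		\begin{equation} \label{eq:twod}
				\dim_{F} \bar{M}^{G}
			=
				\dim_{F} (\bar{B}^{G} / \bar{A}) + \dim_{F} (\bar{A} / t \bar{A})
			\le
				2 d.
		\end{equation}
	In particular, $\bar{M}[1 / t]^{G} = \bar{M}^{G}[1 / t] = 0$,
	and so $\bar{M}[1 / t] = 0$.
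	Thus the finite $A$-module $\bar{M}$ is killed by $p$ and a power of $t$,
	so it is finite-dimensional over $F$.
	Being finite over $A$, the module $M$ is $p$-adically separated.
	As $W$ is complete, $M$ is then finite over $W$ (\cite[Theorem 8.4]{Mat86}),
	hence free.

	Since $b \in \ideal{m} B$, the residue map of $B$ induces
	a $G$-invariant linear form $\bar{M} \to F$ sending $1$ to $1$.
	Hence $1 \notin p M$, so that $L$ is free,
	and $\bar{M} \cong F \oplus \bar{L}$ as $F[G]$-modules.
	Now \eqref{eq:twod} gives $\dim_{F} \bar{L}^{G} \le 2 d - 1$.
\end{proof}

\begin{Prop} \label{prop:mixed}
	We have $r < 2 d (n + 1)$.
\end{Prop}

\begin{proof}
	Let $D = \Hom_{W}(M, W)$, with the action $(g \lambda)(x) = \lambda(g^{-1} x)$, and let
		\[
			D_{0} = \{\lambda \in D \mid \lambda(1) = 0\} = \Hom_{W}(L, W).
		\]
	The $F$-vector space $D_{0} / (p, I) D_{0}$ is dual to $\bar{L}^{G}$.
	By Proposition \ref{prop:lattice} and Nakayama's lemma,
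	$D_{0}$ is generated over $W[G]$ by $m$ elements for some $m < 2 d$.
	Since $1 \notin p M$, there is $e \in D$ with $e(1) = 1$.
	Since $1$ is invariant, we have $I e \subset D_{0}$.

	The map
		\[
			\varphi \colon D \to W[G],
			\qquad
			\varphi(\lambda) = \sum_{g \in G} \lambda(g c) \, g,
		\]
	is $W[G]$-linear and satisfies
	$\varepsilon(\varphi(\lambda)) = \lambda(N c) = p^{n} \lambda(1)$.
	Set $u = \varphi(e)$ and $J = \varphi(D_{0})$.
	Then $\varepsilon(u) = p^{n}$,
	the ideal $J$ is generated by $m$ elements,
	and $u I \subset J \subset I$.
	Lemma \ref{lem:det} below gives $r \le n + m (n + 1) < 2 d (n + 1)$.
\end{proof}

\begin{Lem} \label{lem:det}
	Let $u \in W[G]$ satisfy $\varepsilon(u) = p^{n}$.
	Let $J$ be an ideal of $W[G]$ generated by $m$ elements
	such that $u I \subset J \subset I$.
	Then $r \le n + m (n + 1)$.
\end{Lem}

\begin{proof}
	For $g \in G$, we have $0 = g^{p} - 1 \equiv p (g - 1) \bmod I^{2}$.
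	Hence $p I \subset I^{2}$, and
		\[
			p u J \subset p u I \subset u I^{2} \subset I J.
		\]
	So if $y_{1}, \dots, y_{m}$ generate $J$,
	we can write $p u y_{i} = \sum_{j} x_{i j} y_{j}$ with $x_{i j} \in I$.
	By Cramer's rule, $\Delta = \det(p u \delta_{i j} - x_{i j})$ kills $J$.
	Therefore $u \Delta$ kills $I$.
	This means that $u \Delta$ is $G$-invariant, that is, $u \Delta \in W N$.
	Applying $\varepsilon$, we find that $\varepsilon(N) = p^{r}$ divides
	$\varepsilon(u \Delta) = p^{n} \cdot p^{m (n + 1)}$ in $W$.
\end{proof}

Thus $r$ is bounded in terms of $A$ and $n$ in mixed characteristic too,
and $H^{1}(X, \Z / p \Z)$ is finite in all cases.
Together with Propositions \ref{prop:reduction} and \ref{prop:tame},
this gives \eqref{eq:goal}, and Theorem \ref{thm:main} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
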